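\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\setlist{leftmargin=8mm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{remark}{Remark}

\begin{document}

\title[Block estimators without localization]{A short proof of the limit theorem for block estimators in multiple isotonic regression}
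\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Zhang determined the pointwise rate and the limit law of the max-min block estimator of a coordinate-wise nondecreasing regression function. Most of their proof is spent on upper and lower bounds for the sides of the optimal block, first for the estimator and then for its Gaussian limit. We prove their theorem without such bounds. The block averages of the noise have a square-integrable envelope on the whole space, so one application of a standard functional central limit theorem covers arbitrarily large blocks. A deterministic compactness argument then passes the max-min to the limit, and a zero-one law excludes degenerate corners. The proof covers lattice and random designs, all smoothness levels and intrinsic dimensions, and errors with only a second moment.
\end{abstract}

\maketitle

\section{Introduction}

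\subsection{Overview}

Pointwise limit theorems are the starting point of most inference for monotone functions. In one dimension they go back to Prakasa Rao \cite{PR69} for densities and to Brunk \cite{Bru70} and Wright \cite{Wri81} for regression. Groeneboom's switching relation \cite{Gro85} gives them short proofs by turning the problem into one about an argmax. The multivariate theory is more recent, and its proof is much longer.

We work with observations
\begin{align*}
Y_i=f_0(X_i)+\xi_i,\qquad X_i\in[0,1]^d,
\end{align*}
where $f_0$ is nondecreasing in each coordinate. Write $\bar Y|_S$ for the average of the $Y_i$ with $X_i\in S$. The max-min block estimator of Fokianos, Leucht and Neumann \cite{FLN20} is
\begin{align}\label{eq:estimator}
\hat f_n(x_0)\equiv\max_{u\le x_0}\ \min_{\substack{v\ge x_0\\ [u,v]\cap\{X_i\}\ne\emptyset}}\bar Y|_{[u,v]}.
\end{align}
Han and Zhang \cite[Theorem 1]{HZ20} showed that
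\begin{align}\label{eq:intro}
\omega_n^{-1}\big(\hat f_n(x_0)-f_0(x_0)\big)\rightsquigarrow\mathbb{C}(f_0,x_0).
\end{align}
The rate $\omega_n$ depends on the design and on the number of vanishing derivatives of $f_0$ along each axis, and the limit is a sup-inf of block averages of white noise with a polynomial drift. The confidence intervals of \cite{DHZ21} and the credible intervals of \cite{WG23} build on this work.

The proof in \cite{HZ20} proceeds by two-sided localization. With high probability, the coordinates of the rescaled corners of the optimal block are shown to lie between $c^{-\gamma}$ and $c$ in absolute value, for a large $c$ and a suitable $\gamma$. The lower bound, called there the small deviation problem, comes from a competition between several powers of $c$. Both bounds are then proved again for the limit.

The purpose of this paper is to prove the full theorem without localization. Two observations make this possible.
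\begin{enumerate}
\item A rectangle that contains $0$ and $t$ and has sides at least $\epsilon$ has volume at least $\prod_k(\epsilon\vee\abs{t_k})$. The reciprocal of this product is square integrable on $\R^d$. So the noise \emph{averages}, unlike the noise sums, converge uniformly over all such rectangles, however large.
\item To bound a max-min from one side, one may fix one of the two corners, and a fixed corner keeps the block from becoming thin. Thin blocks therefore never need to be examined at finite $n$. They enter only through a qualitative property of the limiting white noise.
\end{enumerate}

To our knowledge, the proof in \cite{HZ20} is the only earlier one for $d\ge2$. The closest simplification is due to Ren \cite{Ren26}, who avoids small deviations for the univariate fits arising in additive models. That argument converts the min-max into a sum of two maxima of independent partial sum processes. It uses the fact that a sum over an interval splits into one term for each endpoint, which fails for the two corners of a rectangle. In univariate total variation denoising, Ghoshal, Goswami and Chatterjee \cite{GGC26} note that a max-min is in general discontinuous under uniform convergence away from degenerate intervals, and they deal with this by truncation. For \eqref{eq:estimator} we show that the required continuity holds at almost every path of the limit.

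Section \ref{sec:theory} states the theorem and Section \ref{sec:outline} outlines the proof. Section \ref{sec:discussion} compares it with the original and records the ideas taken from earlier work. The proof occupies Sections \ref{sec:proof} and \ref{sec:remaining}. The textbook results it uses are stated in Section \ref{sec:auxiliary}.

\subsection{Notation}

Inequalities, products, quotients and minima of vectors are coordinate-wise, and $[u,v]\equiv\{t:u\le t\le v\}$. The averages $\bar\xi|_S$ and $\bar f_0|_S$ are defined like $\bar Y|_S$. We write $\norm{\cdot}_T$ for the supremum norm on $T$ and $\rightsquigarrow$ for weak convergence. The constants in $\lesssim$, $\gtrsim$ and $\asymp$ never depend on $n$. Empty sums are $0$, empty products are $1$, $\min\emptyset=\infty$ and $1/\infty=0$. Multi-index notation $\partial^{\bm j}$, $\bm j!$, $t^{\bm j}$ has its usual meaning.

\section{Limit distribution theory}\label{sec:theory}

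\subsection{Assumptions}

The assumptions are those of \cite{HZ20}. Fix $x_0\in(0,1)^d$, an integer $0\le s\le d$ and positive integers $\alpha_1,\dots,\alpha_s$, and put $\alpha_k=\infty$ for $k>s$. The \emph{weight} of a multi-index $\bm j$ supported on $\{1,\dots,s\}$ is $\sum_{k\le s}j_k/\alpha_k$. Let $J$ be the set of those with weight in $(0,1]$, and $J_\ast$ the set of those with weight $1$. Put
\begin{align*}
\Omega\equiv\R^s\times\prod_{k>s}[-x_{0,k},1-x_{0,k}],\qquad
g_\omega(t)\equiv\frac{f_0\big(x_0+(\omega^{1/\alpha_k}t_k)_{k=1}^d\big)-f_0(x_0)}{\omega}.
\end{align*}
On a given bounded subset of $\Omega$, the function $g_\omega$ is defined for all small $\omega>0$.

\begin{assumption}\label{as:smooth}
The function $f_0$ is coordinate-wise nondecreasing on $[0,1]^d$. For $k\le s$, we have $\partial_k^jf_0(x_0)=0$ when $1\le j<\alpha_k$, and $\partial_k^{\alpha_k}f_0(x_0)\ne0$. As $\omega\downarrow0$, uniformly on bounded subsets of $\Omega$,
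\begin{align}\label{eq:taylor}
g_\omega(t)=\sum_{\bm j\in J}\omega^{\sum_kj_k/\alpha_k-1}\,\frac{\partial^{\bm j}f_0(x_0)}{\bm j!}\,t^{\bm j}+o(1).
\end{align}
\end{assumption}

Monotonicity leaves only the terms of weight one in \eqref{eq:taylor}. Their sum is
\begin{align*}
p(t)\equiv\sum_{\bm j\in J_\ast}\frac{\partial^{\bm j}f_0(x_0)}{\bm j!}\,t^{\bm j}.
\end{align*}

\begin{lemma}\label{lem:poly}
Under Assumption \ref{as:smooth}, $g_\omega\to p$ uniformly on bounded subsets of $\Omega$, and $p$ is nondecreasing. For $k\le s$, $\alpha_k$ is odd, $\partial_k^{\alpha_k}f_0(x_0)>0$, and $p(t)\to\pm\infty$ as $t_k\to\pm\infty$ with the other coordinates fixed.
\end{lemma}

The proof is in Section \ref{sec:remaining}.

\begin{assumption}\label{as:design}
The design is of one of two types.
\begin{itemize}
\item (\emph{Lattice design}) The design contains $x_0$ and is a product of $d$ subsets of $[0,1]$. The $k$-th consists of $n_k=\lfloor n^{\beta_k}\rfloor$ points with spacing $1/n_k$, where $\beta_k>0$ and $\sum_k\beta_k=1$. The axes are labelled so that $\alpha_1\beta_1\le\dots\le\alpha_d\beta_d$. In this case we set $\pi\equiv1$.
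\item (\emph{Random design}) The points $X_1,\dots,X_n$ are i.i.d. and independent of the errors. Their density $\pi$ is bounded above and below by positive constants on $[0,1]^d$, and is continuous on a neighborhood of $\{x\in[0,1]^d:x_k=x_{0,k}\text{ for }k\le s\}$.
\end{itemize}
\end{assumption}

\subsection{The limit theorem}

For the random design let $\kappa\equiv1$ and $n_\ast\equiv n$. For the lattice design let $\kappa$ maximize
\begin{align}\label{eq:kappa}
\ell\mapsto\frac{\sum_{k=\ell}^d\beta_k}{2+\sum_{k=\ell}^s\alpha_k^{-1}},\qquad 1\le\ell\le d,
\end{align}
and let $n_\ast\equiv n^{\sum_{k\ge\kappa}\beta_k}$. With $\sigma^2$ the error variance, put
\begin{align*}
\omega_n\equiv(\sigma^2/n_\ast)^{1/(2+\sum_{k=\kappa}^s\alpha_k^{-1})}.
\end{align*}
The choice among several maximizers affects $\omega_n$ only by a constant factor, so we always take the largest. The next lemma, also proved in Section \ref{sec:remaining}, says that $\kappa$ separates the axes on which the lattice is fine at scale $\omega_n^{1/\alpha_k}$ from those on which it is coarse.

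\begin{lemma}\label{lem:kappa}
In the lattice design, $\kappa\le s+1$ and $n_k\omega_n^{1/\alpha_k}\to\infty$ for $k\ge\kappa$. If the maximizer of \eqref{eq:kappa} is unique, then $n_k\omega_n^{1/\alpha_k}\to0$ for $k<\kappa$.
\end{lemma}

Let $\mu$ be the measure on $\Omega$ that is the product of counting measure on $\Z^{\kappa-1}$ and
\begin{align*}
\pi(x_{0,1},\dots,x_{0,s},\,x_{0,s+1}+t_{s+1},\dots,x_{0,d}+t_d)\dd t_\kappa\cdots\dd t_d.
\end{align*}
Let $\W$ be Gaussian white noise with $\E\,\W(S)\W(S')=\mu(S\cap S')$, and let $\G(a,b)$ be the continuous version of $\W([-a,b])$. The corners of the limiting blocks range over
\begin{align*}
\cA_+&\equiv\{a\in-\Omega:\ a_k=0\text{ for }k<\kappa,\ a_k>0\text{ for }k\ge\kappa\},\\
\cB_+&\equiv\{b\in\Omega:\ b_k=0\text{ for }k<\kappa,\ b_k>0\text{ for }k\ge\kappa\}.
\end{align*}
Define the limiting noise and bias by
\begin{align}\label{eq:NF}
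N(a,b)\equiv\frac{\G(a,b)}{\mu[-a,b]},\qquad F(a,b)\equiv\frac1{\mu[-a,b]}\int_{[-a,b]}p\dd\mu .
\end{align}
The polynomial $p$ involves only $t_1,\dots,t_s$, and the density of $\mu$ involves only the other coordinates. Hence, on $\cA_+\times\cB_+$,
\begin{align}\label{eq:F}
F(a,b)=\sum_{\substack{\bm j\in J_\ast\\ j_k=0\text{ for }k<\kappa}}\frac{\partial^{\bm j}f_0(x_0)}{(\bm j+\bm1)!}\prod_{k=\kappa}^s\frac{b_k^{j_k+1}-(-a_k)^{j_k+1}}{a_k+b_k}.
\end{align}
Finally, let
\begin{align*}
\mathbb{C}(f_0,x_0)&\equiv\sup_{a\in\cA_+}\inf_{b\in\cB_+}\big\{N(a,b)+F(a,b)\big\},\\
\mathbb{D}_{\bm\alpha}&\equiv\sup_{a\in\cA_+}\inf_{b\in\cB_+}\bigg\{N(a,b)+\sum_{k=\kappa}^s\frac{b_k^{\alpha_k+1}-a_k^{\alpha_k+1}}{a_k+b_k}\bigg\}.
\end{align*}

\begin{theorem}[Han and Zhang]\label{thm:main}
Let Assumptions \ref{as:smooth} and \ref{as:design} hold, and let the $\xi_i$ be i.i.d. with mean zero and variance $\sigma^2\in(0,\infty)$. Put $W_n\equiv\omega_n^{-1}(\hat f_n(x_0)-f_0(x_0))$.
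\begin{enumerate}
\item $W_n=O_{\mathbf P}(1)$.
\item If the design is random, or the maximizer of \eqref{eq:kappa} is unique, then $W_n\rightsquigarrow\mathbb{C}(f_0,x_0)$.
\item If $\alpha_1,\dots,\alpha_s$ are pairwise coprime, or all mixed derivatives $\partial^{\bm j}f_0(x_0)$ with $\bm j\in J_\ast$ vanish, then $\mathbb{C}(f_0,x_0)=_dK\cdot\mathbb{D}_{\bm\alpha}$, where
\begin{align*}
K\equiv\bigg(\prod_{k=\kappa}^sc_k^{1/\alpha_k}\bigg)^{1/(2+\sum_{k=\kappa}^s\alpha_k^{-1})},\qquad c_k\equiv\frac{\partial_k^{\alpha_k}f_0(x_0)}{(\alpha_k+1)!}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{HZ20}, $\kappa$ is written $\kappa_\ast$, and $(a,b)$ is written $(h_1,h_2)$, whose first $\kappa-1$ coordinates do not enter the limit. The mass $\mu[-a,b]$ appears there as $\prod_{k=\kappa}^s(a_k+b_k)\cdot\mathcal I_\pi^{[s+1:d]}(a,b)$. Since $\mathrm{Cov}(\G(a,b),\G(a',b'))=\mu[-(a\wedge a'),b\wedge b']$, the limits above are the same as theirs.
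\end{remark}

\section{Outline of the proof}\label{sec:outline}

After rescaling, $W_n=\sup_a\inf_b(N_n+F_n)(a,b)$, where $N_n$ and $F_n$ are the noise and the bias of the block $[-a,b]$. We establish three facts.
\begin{enumerate}[label=(\alph*)]
\item $N_n\rightsquigarrow N$ uniformly over all blocks whose sides are bounded below (Proposition \ref{prop:noise}). This already gives the rate.
\item Fix one corner. If the other converges, then $F_n$ converges to $F$. If it escapes to infinity, or takes a step along a coarse axis, then $F_n$ diverges in the direction unfavorable to it (Proposition \ref{prop:bias}).
\item Almost surely, $\inf_b(N+F)(a,b)=-\infty$ whenever $a_k=0$ for some $k\ge\kappa$ (Proposition \ref{prop:boundary}).
\end{enumerate}
The rest is deterministic. For the lower bound we fix $a$ and take a limit point of nearly optimal corners $b_n$. For the upper bound we take a limit point of nearly optimal corners $a_n$ and test it against each fixed $b$. The limit points exist by (a) and (b), and the second one lies in $\cA_+$ by (c).

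\section{Discussion and final remarks}\label{sec:discussion}

We use the numbering of the arXiv version of \cite{HZ20}. Proposition \ref{prop:noise} does the work of the partial sum limit theorem and the separate peeling bounds there (Lemmas 2--5). Proposition \ref{prop:boundary} and the compactness argument replace both localization results (Propositions 5 and 7) and their supporting estimates (Lemmas 14 and 16). No quantitative expansion of the bias (Lemmas 9 and 13) is needed, and neither is Talagrand's inequality or Gaussian concentration. The case $\kappa=s+1$ needs no separate treatment.

Several ingredients come from \cite{HZ20}: the scaling, the derivation of the rate by fixing one corner, and the self-similarity argument for part (3). So does the insight that a degenerate corner is defeated by the noise in a thin slab. Lemmas \ref{lem:poly} and \ref{lem:kappa} are parts of their Lemma 1 and Proposition 1, reproved here by variants of their arguments. Proposition \ref{prop:boundary} adapts the classical zero-one argument for the oscillation of Brownian motion at time zero. The asymmetric treatment of the two corners is modelled on lopsided convergence in variational analysis, due to Attouch and Wets \cite{AW83}; see also \cite{JW09}. No result from these three papers is used.

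We reprove only the limit theorem. The minimax lower bound of \cite{HZ20} is a separate result. Their localization also gives information about the optimal block itself, which matters for inference \cite{DHZ21} and is not pursued here.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Rescaling}

Let $r_{n,k}\equiv1/n_k$ for $k<\kappa$ and $r_{n,k}\equiv\omega_n^{1/\alpha_k}$ for $k\ge\kappa$. Define
\begin{align*}
T_i\equiv\frac{X_i-x_0}{r_n},\qquad\Omega_n\equiv\frac{[0,1]^d-x_0}{r_n},\qquad\mu_n\equiv\frac{\omega_n^2}{\sigma^2}\sum_i\delta_{T_i}.
\end{align*}
Then $\Omega_n\subset\Omega$, and each bounded subset of $\Omega$ lies in $\Omega_n$ for large $n$. The first $\kappa-1$ coordinates of $T_i$ are integers, so the relevant corners are
\begin{align*}
\cA&\equiv\{a\in-\Omega:\ a\ge0,\ a_k\in\Z\text{ for }k<\kappa\},\\
\cB&\equiv\{b\in\Omega:\ b\ge0,\ b_k\in\Z\text{ for }k<\kappa\}.
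\end{align*}
Let $\cA_0$ and $\cB_0$ be the subsets on which the first $\kappa-1$ coordinates vanish. They are the closures of $\cA_+$ and $\cB_+$. For integers $m\ge1$ put
\begin{align*}
\Theta_m\equiv\{(a,b)\in\cA\times\cB:\ a_k+b_k\ge1/m\text{ for }k\ge\kappa\},\qquad\Theta\equiv\bigcup_m\Theta_m .
\end{align*}
Fixing one corner keeps the block thick, in the following sense:
\begin{align}\label{eq:thick}
\text{for $a\in\cA_+$ and $b\in\cB_+$, some $\Theta_m$ contains $\{a\}\times\cB$ and $\cA\times\{b\}$.}
\end{align}
We need two elementary properties of the design, proved in Section \ref{sec:remaining}.

\begin{lemma}\label{lem:design}
The following hold for the lattice design, and almost surely for the random design.
\begin{enumerate}
\item For each $m$ and all large $n$, uniformly over $(a,b)\in\Theta_m$,
\begin{align*}
\mu_n[-a,b]\asymp\prod_{k=1}^d(1+\ell_k),
\end{align*}
where $\ell_1,\dots,\ell_d$ are the side lengths of $[-a,b]\cap\Omega_n$. The constants may depend on $m$.
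\item If $(a_n,b_n)\to(a,b)$ in $\cA\times\cB$ and $\varphi$ is continuous, then $\int_{[-a_n,b_n]}\varphi\dd\mu_n\to\int_{[-a,b]}\varphi\dd\mu$.
\end{enumerate}
\end{lemma}

In the random design we condition on a sequence $X_1,X_2,\dots$ with these properties. This leaves the law of the errors unchanged. The limit law will not depend on the sequence, so unconditional convergence, and with it tightness, follows by bounded convergence. \emph{From now on the design is deterministic.}

For $(a,b)\in\Theta$ and $S=[x_0-r_na,x_0+r_nb]$, put
\begin{align*}
N_n(a,b)\equiv\omega_n^{-1}\bar\xi|_S,\qquad F_n(a,b)\equiv\omega_n^{-1}\big(\bar f_0|_S-f_0(x_0)\big),
\end{align*}
with $N_n=0$ and $F_n=+\infty$ if $S$ contains no design point. Since the design is finite, a zero coordinate $a_k$ with $k\ge\kappa$ can be made slightly positive without changing the set $\{i:T_i\ge-a\}$. Hence, with $\cA'\equiv\{a\in\cA:a_k>0\text{ for }k\ge\kappa\}$,
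\begin{align}\label{eq:Phi}
W_n=\Phi_n(N_n),\qquad\Phi_n(z)\equiv\sup_{a\in\cA'}\inf_{b\in\cB}(z+F_n)(a,b).
\end{align}
We regard $\Phi_n$ as a map from $\cX$ to $[-\infty,\infty]$. Here $\cX$ is the space of functions on $\Theta$ that are bounded on each $\Theta_m$, with the metric $\sum_m2^{-m}(1\wedge\norm{z-z'}_{\Theta_m})$.

\subsection{Convergence of the noise}

\begin{proposition}\label{prop:noise}
$N_n\rightsquigarrow N$ in $\cX$, where $N$ is given on $\Theta$ by \eqref{eq:NF}. The limit is tight and has continuous paths.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:weak}(1) it suffices to work on one $\Theta_m$. For $\theta=(a,b)\in\Theta_m$ write $R_\theta\equiv[-a,b]$. For large $n$ all these rectangles have positive $\mu_n$-mass, and
\begin{align*}
N_n(\theta)=\sum_iw_{ni}(\theta)\frac{\xi_i}{\sigma},\qquad w_{ni}(\theta)\equiv\frac{\omega_n}{\sigma}\cdot\frac{\bm1\{T_i\in R_\theta\}}{\mu_n(R_\theta)}.
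\end{align*}
We check the three conditions of Lemma \ref{lem:pollard}.

(a) For a rectangle $R$ and $\lambda>0$, the subgraph $\{(t,y):y<\lambda\bm1_R(t)\}$ is the union of the fixed set $\{y<0\}$ and the rectangle $R\times[0,\lambda)$ in $\R^{d+1}$. These sets form a VC class whose index depends only on $d$.

(b) If $T_i\in R_\theta$, then $R_\theta\cap\Omega_n$ contains $0$ and $T_i$, so its $k$-th side has length at least $\abs{T_{i,k}}$. Lemma \ref{lem:design}(1) gives
\begin{align*}
0\le w_{ni}(\theta)\le e_{ni}\equiv C_m\frac{\omega_n}{\sigma}\prod_{k=1}^d(1\vee\abs{T_{i,k}})^{-1},
\end{align*}
and $\max_ie_{ni}\to0$. The same lemma gives $\mu_n[-u,u]\lesssim\prod_ku_k$ for $u\ge\bm1$. Since $(1\vee\abs x)^{-2}=2\int_1^\infty\bm1\{\abs x\le v\}v^{-3}\dd v$,
\begin{align*}
\sum_ie_{ni}^2=2^dC_m^2\int_{[1,\infty)^d}\frac{\mu_n[-u,u]}{\prod_ku_k^3}\dd u\lesssim\int_{[1,\infty)^d}\frac{\dd u}{\prod_ku_k^2}=1.
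\end{align*}

(c) The covariance of $N_n$ is
\begin{align*}
\Gamma_n(\theta,\theta')=\frac{\mu_n(R_\theta\cap R_{\theta'})}{\mu_n(R_\theta)\mu_n(R_{\theta'})}\le\frac1{\mu_n(R_\theta)\vee\mu_n(R_{\theta'})}.
\end{align*}
The covariance $\Gamma$ of $N$ satisfies the same relations with $\mu$ in place of $\mu_n$. For uniform convergence it suffices to show that $(\Gamma_n-\Gamma)(\theta_n,\theta_n')\to0$ for arbitrary sequences in the closed set $\Theta_m$. Passing to a subsequence, we may assume that both converge or that one tends to infinity. In the first case Lemma \ref{lem:design}(2) applies. In the second, the mass of one of the rectangles tends to infinity under both $\mu$ and $\mu_n$, by Lemma \ref{lem:design}(1), so both covariances tend to zero.

Lemma \ref{lem:pollard} now gives convergence to a tight limit. Its paths are continuous on $\Theta_m$ because $\Gamma$ is. Each point of $\Theta$ has a neighborhood in some $\Theta_m$, so they are continuous on $\Theta$.
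\end{proof}

\subsection{Local rate of convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Fix $a\in\cA_+$ and $b\in\cB_+$, and take $m$ from \eqref{eq:thick}. For large $n$, monotonicity of $f_0$ gives $F_n(a,\cdot)\ge g_{\omega_n}(-a)$ and $F_n(\cdot,b)\le g_{\omega_n}(b)$. Hence
\begin{align*}
g_{\omega_n}(-a)-\norm{N_n}_{\Theta_m}\le W_n\le g_{\omega_n}(b)+\norm{N_n}_{\Theta_m}.
\end{align*}
Both bounds are $O_{\mathbf P}(1)$ by Lemma \ref{lem:poly} and Proposition \ref{prop:noise}.
\end{proof}

The same bounds with $p$ and $N$ show that $\mathbb{C}(f_0,x_0)$ is almost surely finite.

\subsection{Convergence of the bias}

\begin{proposition}\label{prop:bias}
Under the condition of Theorem \ref{thm:main}(2), the following hold along any subsequence of the integers $n$.
\begin{enumerate}
\item If $(a_n,b_n)\to(a,b)$ in $\Theta$ and $(a,b)\in\cA_0\times\cB_0$, then $F_n(a_n,b_n)\to F(a,b)$.
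\item If $a\in\cA_+$ and the sequence $b_n\in\cB$ has no limit point in $\cB_0$, then $F_n(a,b_n)\to+\infty$.
\item If $b\in\cB_+$ and the sequence $a_n\in\cA$ has no limit point in $\cA_0$, then $F_n(a_n,b)\to-\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For large $n$ the integer coordinates of $a_n$ and $b_n$ vanish. Then $F_n(a_n,b_n)$ is the $\mu_n$-average of $g_{\omega_n}$ over $[-a_n,b_n]$. Apply Lemma \ref{lem:poly} and Lemma \ref{lem:design}(2).

(2) By passing to subsequences, we may assume that there is a fixed $k$ such that either $k<\kappa$ and $b_{n,k}\ge1$ for all $n$, or $\kappa\le k\le s$ and $b_{n,k}\to\infty$. Fix $L>0$. We claim that for large $n$ at least half of the design points in the block satisfy
\begin{align}\label{eq:half}
(X_i-x_0)_k\ge L\omega_n^{1/\alpha_k}.
\end{align}
If $k<\kappa$, then $a_k=0$, and the block consists of at least two equally populated layers $t_k=0,1,\dots$. All layers but the first satisfy \eqref{eq:half}, by Lemma \ref{lem:kappa}. If $k\ge\kappa$, the proportion of points with $T_{i,k}\le L$ tends to zero by Lemma \ref{lem:design}(1). This proves the claim.

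Let $u_L$ be the vector $-a$ with its $k$-th coordinate replaced by $L$. The quantity $\omega_n^{-1}(f_0(X_i)-f_0(x_0))$ is at least $g_{\omega_n}(-a)$ throughout the block. Where \eqref{eq:half} holds, it is at least $g_{\omega_n}(u_L)\ge g_{\omega_n}(-a)$. By Lemma \ref{lem:poly},
\begin{align*}
\liminf_nF_n(a,b_n)\ge\tfrac12\big(p(-a)+p(u_L)\big),
\end{align*}
and the right side tends to infinity with $L$.

(3) This is (2) with all signs and inequalities reversed.
\end{proof}

\subsection{Degenerate corners in the limit}

\begin{proposition}\label{prop:boundary}
Almost surely, $\inf_{b\in\cB_+}(N+F)(a,b)=-\infty$ for every $a\in\cA_0\setminus\cA_+$.
\end{proposition}

\begin{proof}
The set $\cA_0\setminus\cA_+$ is a countable union of compact faces
\begin{align*}
H=\{a\in\cA_0:\ a_k=0,\ a\le M\bm1\},\qquad k\ge\kappa,\quad M=1,2,\dots,
\end{align*}
so it suffices to treat one of them. Fix $b\in\cB_+$. For $0<\delta\le b_k$, let $b^\delta$ be $b$ with its $k$-th coordinate replaced by $\delta$. Then $\mu[-a,b^\delta]\asymp\delta$ uniformly over $a\in H$. Here and below, constants do not depend on $\delta$.

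The process $Z_\delta(a)\equiv\G(a,b^\delta)-\G(0,b^\delta)$, $a\in H$, involves only the noise outside $[0,b^\delta]$. It is therefore independent of $\G(0,b^\delta)$. Moreover $Z_\delta(0)=0$ and
\begin{align*}
\E\big(Z_\delta(a)-Z_\delta(a')\big)^2=\mu\big([-a,b^\delta]\,\triangle\,[-a',b^\delta]\big)\lesssim\delta\,\abs{a-a'}.
\end{align*}
Lemma \ref{lem:dudley}, applied to $Z_\delta/\sqrt\delta$, gives $\E\norm{Z_\delta}_H\le C\sqrt\delta$. Consider the event
\begin{align*}
E_\delta\equiv\Big\{\sup_{a\in H}\G(a,b^\delta)\le-\sqrt\delta\Big\}.
\end{align*}
The variable $\G(0,b^\delta)$ is centered normal with variance $\asymp\delta$. By independence and Markov's inequality,
\begin{align*}
\Prob(E_\delta)\ge\Prob\big(\norm{Z_\delta}_H\le2C\sqrt\delta\big)\,\Prob\big(\G(0,b^\delta)\le-(2C+1)\sqrt\delta\big)\ge c>0.
\end{align*}

Take $\delta_j\equiv2^{-j}b_k$. With probability at least $c$, infinitely many of the $E_{\delta_j}$ occur. Since $a_k=0$ on $H$ and $\mu\{t_k=0\}=0$, the event $E_{\delta_j}$ is determined, up to a null set, by the restrictions of $\W$ to the slabs $\{\delta_{i+1}<t_k\le\delta_i\}$ with $i\ge j$. These restrictions are independent. By Kolmogorov's zero-one law, infinitely many $E_{\delta_j}$ occur almost surely. Along those $j$, for all $a\in H$ at once,
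\[
(N+F)(a,b^{\delta_j})\le-c'\delta_j^{-1/2}+p(b)\longrightarrow-\infty.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\cX_0$ be the set of continuous $z\in\cX$ such that
\begin{align}\label{eq:X0}
\inf_{b\in\cB_+}(z+F)(a,b)=-\infty\quad\text{for all }a\in\cA_0\setminus\cA_+,
\end{align}
and put $\Phi(z)\equiv\sup_{\cA_+}\inf_{\cB_+}(z+F)$. By Propositions \ref{prop:noise} and \ref{prop:boundary}, $N\in\cX_0$ almost surely. In view of \eqref{eq:Phi} and Lemma \ref{lem:weak}(2), it remains to prove a deterministic statement: \emph{if $z_n\to z\in\cX_0$ in $\cX$, then $\Phi_n(z_n)\to\Phi(z)$.} Write $U_n\equiv z_n+F_n$ and $U\equiv z+F$, and let $y\in\R$.

\smallskip
\noindent\textbf{(Step 1: lower bound).} Suppose $\Phi_n(z_n)<y$ along a subsequence, and fix $a\in\cA_+$. There are $b_n\in\cB$ with $U_n(a,b_n)<y$. By \eqref{eq:thick}, $z_n(a,\cdot)$ converges uniformly on $\cB$ to the bounded continuous function $z(a,\cdot)$. So $F_n(a,b_n)$ is bounded above, and by Proposition \ref{prop:bias}(2) the $b_n$ have a limit point $b\in\cB_0$. Proposition \ref{prop:bias}(1) gives $U(a,b)\le y$. Since $U(a,\cdot)$ is continuous on $\cB_0$, the closure of $\cB_+$, we get $\inf_{\cB_+}U(a,\cdot)\le y$. As $a$ was arbitrary, $\Phi(z)\le y$. Thus $\Phi(z)\le\liminf_n\Phi_n(z_n)$.

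\smallskip
\noindent\textbf{(Step 2: upper bound).} Suppose $\Phi_n(z_n)>y$ along a subsequence. There are $a_n\in\cA'$ with $U_n(a_n,b)>y$ for all $b\in\cB$. For each $b\in\cB_+$, by \eqref{eq:thick}, $z_n(\cdot,b)$ converges uniformly on $\cA$ to the bounded continuous function $z(\cdot,b)$. Using one such $b$ and Proposition \ref{prop:bias}(3), we find a further subsequence along which $a_n\to a\in\cA_0$. Proposition \ref{prop:bias}(1) then gives $U(a,b)\ge y$ for every $b\in\cB_+$. By \eqref{eq:X0} this forces $a\in\cA_+$, so $\Phi(z)\ge y$. Thus $\limsup_n\Phi_n(z_n)\le\Phi(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Suppose the $\alpha_k$ are pairwise coprime and $\bm j\in J_\ast$. Multiplying $\sum_kj_k/\alpha_k=1$ by $\prod_{k\le s}\alpha_k$ shows that $\alpha_k$ divides $j_k$ for each $k\le s$, so $\bm j$ has only one nonzero entry. Under either hypothesis, then, and since the $\alpha_k$ are odd, \eqref{eq:F} becomes
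\begin{align*}
F(a,b)=\sum_{k=\kappa}^sc_k\frac{b_k^{\alpha_k+1}-a_k^{\alpha_k+1}}{a_k+b_k}.
\end{align*}
Let $\lambda_k\equiv(K/c_k)^{1/\alpha_k}$ for $\kappa\le k\le s$, and $\lambda_k\equiv1$ otherwise. The substitution $(a,b)\mapsto(\lambda a,\lambda b)$ maps $\cA_+$ and $\cB_+$ onto themselves and replaces each $c_k$ by $K$. It multiplies the $\mu$-mass of every rectangle by $\prod_k\lambda_k=K^{-2}$, so $N(\lambda\,\cdot,\lambda\,\cdot)=_dKN$ as processes. Taking the sup-inf gives $\mathbb{C}(f_0,x_0)=_dK\cdot\mathbb{D}_{\bm\alpha}$.
\end{proof}

\section{Remaining proofs}\label{sec:remaining}

\subsection{Proof of Lemma \ref{lem:poly}}

Let $q$ be a nondecreasing polynomial on $\R^s$ of degree $m\ge1$ in $t_k$. Let $h(u)$ be the coefficient of $t_k^m$, where $u$ denotes the other variables. At any $u$ with $h(u)\ne0$, monotonicity in $t_k$ forces $m$ to be odd and $h(u)>0$. For $u\le u'$, the polynomial $t_k\mapsto q(t_k,u')-q(t_k,u)$ is nonnegative, so it cannot have the odd degree $m$. Thus $h(u)=h(u')$. Any two points have a common upper bound, so \emph{$h$ is a positive constant}.

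The lemma is immediate if $s=0$. Otherwise let $\tau\in(0,1]$ be the least weight of a nonzero term in \eqref{eq:taylor}. Let $q$ be the sum of the terms $\partial^{\bm j}f_0(x_0)t^{\bm j}/\bm j!$ of weight $\tau$. Then $q=\lim_{\omega\downarrow0}\omega^{1-\tau}g_\omega$ is nondecreasing and nonconstant. By the first paragraph it contains a pure power $t_k^m$, so $\partial_k^mf_0(x_0)\ne0$ and $m/\alpha_k=\tau\le1$. Assumption \ref{as:smooth} forces $m=\alpha_k$. Hence $\tau=1$ and $q=p$, and \eqref{eq:taylor} reads $g_\omega=p+o(1)$. As $p$ has degree $\alpha_k$ in $t_k$ for each $k\le s$, the first paragraph gives the other claims.\qed

\subsection{Proof of Lemma \ref{lem:kappa}}

Let $\rho>0$ be the maximum of \eqref{eq:kappa}. Then $n_k\omega_n^{1/\alpha_k}\asymp n^{\gamma_k}$ with $\gamma_k\equiv\beta_k-\rho/\alpha_k$. For $1\le\ell\le d+1$ we have $\sum_{k\ge\ell}\gamma_k\le2\rho$, with equality exactly at the maximizers. Comparing $\ell=\kappa$ with $\ell=\kappa+1$ gives $\gamma_\kappa>0$. If $\kappa>1$, comparing it with $\ell=\kappa-1$ gives $\gamma_{\kappa-1}\le0$, strictly if the maximizer is unique. Finally, $\gamma_k$ has the sign of $\alpha_k\beta_k-\rho$, which is nondecreasing in $k$ and positive for $k>s$.\qed

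\subsection{Proof of Lemma \ref{lem:design}}

For large $n$, all $(a,b)\in\Theta_m$ have $\ell_k\ge1/m$ for $k\ge\kappa$. For (2) it suffices to show that $\mu_n\to\mu$ vaguely on $\Z^{\kappa-1}\times\R^{d-\kappa+1}$, because rectangles in this space have $\mu$-null boundary. By the definition of $\omega_n$, each point $T_i$ has mass
\begin{align}\label{eq:mass}
\omega_n^2/\sigma^2=\Big(n_\ast\prod_{k\ge\kappa}r_{n,k}\Big)^{-1}.
\end{align}

\emph{Lattice design.} The $T_i$ form a lattice that contains $0$ and fills $\Omega_n$ up to one step at each end. The step $\eta_k\equiv1/(n_kr_{n,k})$ equals $1$ for $k<\kappa$, and tends to $0$ for $k\ge\kappa$ by Lemma \ref{lem:kappa}. The mass \eqref{eq:mass} is $(1+o(1))\prod_k\eta_k$, so vague convergence is convergence of Riemann sums. Along axis $k$, the number of lattice values in $[-a_k,b_k]$ is at least one and equals $\ell_k/\eta_k+O(1)$. It is therefore $\asymp(1+\ell_k)/\eta_k$, which gives (1).

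\emph{Random design.} By \eqref{eq:mass}, $\nu_n\equiv\E\mu_n$ has density $\pi(x_0+r_nt)$ on $\Omega_n$. This density is bounded above and below and converges pointwise to that of $\mu$. So (1) and (2) follow once we show that, for each $m$, almost surely,
\begin{align}\label{eq:ratio}
\sup_R\abs{\mu_n(R)/\nu_n(R)-1}\to0,
\end{align}
where $R$ ranges over the rectangles in $\Omega_n$ with sides at least $1/m$.

Cut each side of $\Omega_n$ into $n$ equal parts. The mesh $\max_k1/(nr_{n,k})$ tends to zero, and there are at most $(n+1)^{2d}$ grid rectangles. In one with sides at least $1/(2m)$, the number $Z$ of points is binomial with mean $\gtrsim\omega_n^{-2}$, which grows like a power of $n$. Chernoff's bound states that $\Prob(\abs{Z/\E Z-1}>\epsilon)\le2e^{-\epsilon^2\E Z/3}$ for $0<\epsilon\le1$. With a union bound and the Borel--Cantelli lemma, it gives \eqref{eq:ratio} for these grid rectangles. A general $R$ lies between two of them whose $\nu_n$-masses have ratio $1+o(1)$, uniformly in $R$. This proves \eqref{eq:ratio}.\qed

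\section{Auxiliary lemmas}\label{sec:auxiliary}

The first result is Pollard's functional central limit theorem \cite[Theorem 10.6]{Pol90}, specialized to weighted sums.

\begin{lemma}\label{lem:pollard}
Let $\epsilon_1,\epsilon_2,\dots$ be i.i.d. with mean zero and variance one, and let $T$ be a set. For each $n$ let $w_{ni}:T\to\R$ be finitely many deterministic functions with $\abs{w_{ni}}\le e_{ni}$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item the classes $\{i\mapsto w_{ni}(\theta):\theta\in T\}$ are VC-subgraph with index bounded in $n$;
\item $\max_ie_{ni}\to0$ and $\limsup_n\sum_ie_{ni}^2<\infty$;
\item $\sum_iw_{ni}(\theta)w_{ni}(\theta')\to\Gamma(\theta,\theta')$ uniformly on $T\times T$.
\end{enumerate}
Then $\sum_iw_{ni}\epsilon_i$ converges weakly in $\ell^\infty(T)$ to a tight centered Gaussian process with covariance $\Gamma$, whose paths are uniformly continuous for its $L_2$ semimetric.
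\end{lemma}

In Pollard's terms, (a) bounds the pseudodimension, so the array is manageable for the envelopes $e_{ni}\abs{\epsilon_i}$ by \cite[Corollary 4.10]{Pol90}. Condition (b) gives his second moment and Lindeberg conditions. Condition (c) gives the convergence of the covariances and the uniform convergence of the semimetrics.

\begin{lemma}[{\cite[Theorems 1.6.1 and 1.11.1]{VW96}}]\label{lem:weak}
Let $Z_n$ be random elements of $\cX$.
\begin{enumerate}
\item $Z_n$ converges weakly to a tight limit in $\cX$ if and only if, for every $m$, its restriction to $\Theta_m$ does so in $\ell^\infty(\Theta_m)$.
\item Suppose $Z_n\rightsquigarrow Z$, where $Z$ is tight and takes values in $\cX_0\subset\cX$. Let $\Phi_n$ and $\Phi$ be maps from $\cX$ and $\cX_0$, respectively, to a metric space, such that $\Phi_n(z_n)\to\Phi(z)$ whenever $z_n\to z\in\cX_0$. Then $\Phi_n(Z_n)\rightsquigarrow\Phi(Z)$.
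\end{enumerate}
\end{lemma}

The last result is Dudley's entropy bound \cite[Theorem 2.3.7]{GN16} in a case where the covering numbers are $O(\epsilon^{-2d})$.

\begin{lemma}\label{lem:dudley}
Let $Z$ be a continuous centered Gaussian process on a compact set $H\subset\R^d$ containing $0$. If $Z(0)=0$ and $\E(Z(a)-Z(a'))^2\le L\abs{a-a'}$ for all $a,a'\in H$, then $\E\norm Z_H\le C$, where $C$ depends only on $H$ and $L$.
\end{lemma}

\end{document}
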